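\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{The odd order theorem fails for association schemes}
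\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Feit--Thompson theorem, the association scheme of a primitive
permutation group of odd order is commutative. We show that this does not
extend to schemes that do not come from a group: there are primitive,
noncommutative association schemes whose order and valencies are all odd, and
which therefore have no symmetric relation besides the diagonal. There are
infinitely many such schemes of rank $17$, and in higher rank every list of
character degrees occurs. The proof combines a product construction over an
affine plane with a tower of finite fields in which norms are prescribed.
\end{abstract}

\maketitle

\section{Introduction}

An {\em association scheme} retains the counting properties of the orbits of a
transitive permutation group on ordered pairs, and forgets the group. A basic
theme of the subject is to decide which theorems on finite groups depend on
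these counting properties alone \cite{BI84,Zie05}. Several do.
Hirasaka--Muzychuk--Zieschang proved Sylow theorems for schemes whose valencies
are powers of a prime \cite{HMZ02}. Hanaki--Uno proved that schemes of prime
order are commutative \cite{HU06}, and a partial result for the square of a
prime is in \cite{HHU08}.

Here we consider the odd order theorem of Feit and Thompson \cite{FT63}. A
transitive permutation group has odd order precisely when its scheme is {\em
skew-symmetric}, that is, when the diagonal is its only symmetric relation. If
the group is also primitive, then solvability provides a regular abelian normal
subgroup, and so the scheme is commutative
(Proposition~\ref{prop:Schurian}). Neither the hypotheses nor the conclusion
of this statement need to mention the group. This gives the odd order problem
for schemes:
\begin{center}
{\em Is every primitive, skew-symmetric association scheme commutative?}
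\end{center}
The question is not ours. We recall it in connection with the names of Bannai
and Zieschang, but cannot point to a first printed statement.

The answer is yes for schemes that come from groups, and by \cite{HU06} for
schemes of prime order. It is also yes in rank at most $7$: a skew-symmetric
scheme has odd rank, schemes of rank at most $5$ are commutative \cite{Hig75},
and a noncommutative scheme of rank $7$ has at least three symmetric relations
\cite{Her}. Skew-symmetric schemes that come from groups are studied in
\cite{Pon11}, and commutative ones in \cite{MW09,FM13}. We know of no earlier
example that is both primitive and noncommutative. Our main result says that
the answer is no, even if we require the scheme to be {\em odd}, by which we
mean that its order and all its valencies are odd. Odd schemes are
skew-symmetric, since a graph on an odd number of vertices cannot be regular of
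odd degree.

\begin{theorem} \label{thm:Main}
Let $p$ be an odd prime, $\Gamma$ a nontrivial finite $p$-group, and $H$ a
subgroup of $\Aut(\Gamma)$ of odd order. Then there are infinitely many
primitive, odd association schemes whose adjacency algebra is isomorphic to
$\CC[\Gamma]^H \oplus \CC^{p-1}$.
\end{theorem}

Here $\CC[\Gamma]^H$ is the algebra of $H$-invariants in the group algebra. Any
nonabelian $\Gamma$, with $H=1$, already settles the problem. Other choices of
$H$ lower the rank, and show that the character degrees are not restricted at
all.

\begin{corollary} \label{cor:Main}
\begin{enumerate}
\item There are infinitely many primitive, odd, noncommutative association
schemes of rank $17$.
\item For all positive integers $d_1,\ldots,d_l$ and every odd prime $p$, there
is a primitive, odd association scheme of $p$-power order whose adjacency
algebra has $\Mat_{d_1}(\CC) \oplus \cdots \oplus \Mat_{d_l}(\CC)$ as a direct
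factor.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $\Gamma$ be the set $\FF_3^3$ with the product
\[ (a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+ab'-a'b), \]
and let $H$ be generated by the automorphism $(a,b,c) \mapsto (a,a+b,c)$ of
order $3$. It has nine fixed points and six orbits of length three, so
$\CC[\Gamma]^H \oplus \CC^2$ has dimension $17$. The elements $y=(0,1,0)$ and
$o=\sum_b (1,b,0)$ of $\CC[\Gamma]^H$ do not commute, because
$yo=\sum_b(1,b,-1)$ and $oy=\sum_b(1,b,1)$.

For (2), append ones to the list until $n:=\sum_i d_i$ is a power of $p$. Let
$\Gamma \subseteq \operatorname{GL}_n(\CC)$ be generated by the cyclic shift of
the coordinates and the diagonal matrices whose entries are $p$-th roots of
unity. This is a $p$-group that spans $\Mat_n(\CC)$. Split the coordinates into
blocks of sizes $d_i$, and let $H$ consist of the conjugations by those
diagonal elements of $\Gamma$ that are constant on each block. By averaging
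over $H$, the surjection $\CC[\Gamma] \to \Mat_n(\CC)$ maps $\CC[\Gamma]^H$
onto $\Mat_n(\CC)^H=\bigoplus_i \Mat_{d_i}(\CC)$. Adjacency algebras are
semisimple, so this quotient is a direct factor.
\end{proof}

Section~\ref{sec:Definitions} fixes terminology and introduces {\em balanced
families}. In Section~\ref{sec:Theorem} we split Theorem~\ref{thm:Main} into
two statements. The first, proved in Section~\ref{sec:Cube}, turns a possibly
imprimitive scheme with a balanced family into a primitive scheme with the same
adjacency algebra. The second supplies noncommutative schemes with a balanced
family. It is proved in Section~\ref{sec:Families}, after we have built the
necessary fields in Section~\ref{sec:Norms}. These fields are very large, and
we make no attempt to find a smallest counterexample.

Three older ideas enter the proof. The first three terms of our product formula
\eqref{eq:Cube} follow the pattern of Goldberg's construction of skew Hadamard
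matrices of order $q^3+1$ \cite{Gol66}, which Turyn extended to other exponents
\cite{Tur71}. The fourth term uses that the parallel classes of an affine plane
can be treated independently of one another, as in Dillon's partial spread
construction \cite{Dil74} and in amorphic schemes \cite{GIK94}. Finally,
choosing field elements with prescribed multiplicative classes in order to
cover all differences evenly is Wilson's method for difference families
\cite{Wil72}.

\section{Definitions and preliminaries} \label{sec:Definitions}

\subsection{Association schemes}

We write $I$, $J$ and $\one$ for an identity matrix, an all-one matrix and an
all-one vector. Their sizes will be clear from the context.

\begin{definition}
An {\em association scheme}, or {\em scheme}, on a finite set $X$ is a family
$(A_c)_{c \in D}$ of nonzero $X \times X$-matrices with entries in $\{0,1\}$
such that
\begin{enumerate}
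\item $I+\sum_c A_c=J$;
\item for each $c \in D$ there is a $c^* \in D$ with $A_c^T=A_{c^*}$; and
\item the complex span $\cA$ of $I$ and the $A_c$ is closed under
multiplication.
\end{enumerate}
\end{definition}

The elements of $D$ are the {\em colors}, and the pair $(x,y)$ has color $c$ if
$A_c(x,y)=1$. Thus the diagonal has no color. The {\em order} of the scheme is
$|X|$, its {\em adjacency algebra} is $\cA$, and its {\em rank} is $\dim
\cA=|D|+1$. The algebra $\cA$ is closed under conjugate transposition, hence
semisimple. All row and column sums of $A_c$ are equal to one number $k_c$, the
{\em valency} of $c$. The scheme is {\em commutative} if $\cA$ is, {\em
skew-symmetric} if $c^* \neq c$ for all $c$, and {\em primitive} if each $A_c$
is the adjacency matrix of a connected digraph. A {\em copy} of a scheme is its
pull-back along a bijection, with the same names for the colors.

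The algebra $\cA$ preserves both summands of $\CC^X=\CC\one \oplus \one^\perp$.
We write $\overline{A}$ for the restriction of $A \in \cA$ to $\one^\perp$, and
$\overline{\cA}$ for the algebra of all these restrictions. Since $\cA$ contains
the projection $J/|X|$ onto $\CC\one$, we have
\begin{equation} \label{eq:Reduced}
\cA \cong \CC \oplus \overline{\cA} \qquad\text{and}\qquad
\dim \overline{\cA}=|D|.
\end{equation}

\subsection{Schemes from groups of odd order}

A scheme is {\em Schurian} if its color classes are the orbits of a transitive
permutation group on pairs of distinct points. The following well-known fact is
not needed for our construction.

\begin{proposition} \label{prop:Schurian}
A primitive, skew-symmetric, Schurian scheme is commutative.
\end{proposition}

\begin{proof}
Let $G$ be the permutation group. An involution in $G$ would interchange two
points, and their color $c$ would satisfy $c^*=c$. So $|G|$ is odd, and $G$ is
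solvable by \cite{FT63}. Hence a minimal normal subgroup of $G$ is abelian. It
is transitive, since otherwise the color of a pair inside one of its orbits
would be disconnected. So $\cA$ lies in the commutant of the regular
representation of an abelian group, and that commutant is commutative.
\end{proof}

Primitivity, skew-symmetry and commutativity can all be read off from the
structure constants of $\cA$ in the basis $I,(A_c)_c$. So our noncommutative
examples do not even have the structure constants of a Schurian scheme.

\subsection{Balanced families}

\begin{definition}
Let $\cY=(B_c)_{c \in D}$ be a scheme of order $q$ with valencies $k_c$. A {\em
balanced family} for $\cY$ is a list of $q-1$ copies $(B^s_c)_{c \in D}$ of
$\cY$, all on the same set, such that
\begin{equation} \label{eq:Balanced}
\sum_s B_c^s=k_c(J-I) \qquad \text{for all } c \in D.
\end{equation}
\end{definition}

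So every ordered pair of distinct points must have color $c$ in exactly $k_c$
of the copies.

\begin{example} \label{ex:Translation}
If $\cY$ is a scheme on $\FF_q$ in which the color of $(x,y)$ depends only on
$y-x$, then the copies $B_c^s(x,y):=B_c(sx,sy)$ with $s \in \FF_q^*$ form a
balanced family. Such schemes are commutative, however, so we will need a
different source of balanced families.
\end{example}

\subsection{A wreath product} \label{ssec:Wreath}

From now on $p$ is an odd prime. For a finite field $K$ of characteristic $p$
we write $N_K$ for the norm $K \to \FF_p$, and for a finite extension $L$ of
$K$ we write $N_{L/K}$ for the relative norm. Recall that $N_{L/K}:L^* \to K^*$
is surjective and that $N_L=N_K \circ N_{L/K}$.

Let $\Gamma$ and $H$ be as in Theorem~\ref{thm:Main}, let $m \geq 1$, and put
$M:=\FF_{p^m}$. We define a coloring $\cY(\Gamma,H,m)$ of the pairs of distinct
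points of $\Gamma \times M$. Its colors are the $H$-orbits $O \subseteq \Gamma
\setminus \{1\}$ and the elements $b \in \FF_p^*$. The pair
$((\gamma,z),(\gamma',z'))$ has
\begin{itemize}
\item color $O$ if $z=z'$ and $\gamma^{-1}\gamma' \in O$; and
\item color $b$ if $N_M(z'-z)=b$.
\end{itemize}

\begin{lemma} \label{lm:Wreath}
The coloring $\cY(\Gamma,H,m)$ is a scheme with valencies $k_O=|O|$ and
$k_b=|\Gamma|(p^m-1)/(p-1)$. Its adjacency algebra is isomorphic to
$\CC[\Gamma]^H \oplus \CC^{p-1}$. If $m$ is odd, then the scheme is odd.
\end{lemma}

\begin{proof}
The matrices of the colors are $P_O \otimes I$ and $J \otimes C_b$, where
$P_O(\gamma,\gamma')=1$ if and only if $\gamma^{-1}\gamma' \in O$, and
$C_b(z,z')=1$ if and only if $N_M(z'-z)=b$. This set of matrices is closed under
transposition and has the stated row sums. The span $\cP$ of $I$ and the $P_O$
is the image of $\CC[\Gamma]^H$ in the regular representation. Likewise, the
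span $\cC$ of $I$ and the $C_b$ is the image of the invariants of the
multiplicative group $\ker N_M$ in the group algebra of $(M,+)$. Hence $\cC
\cong \CC^p$.

The identity and the matrices of the colors span $\cP \otimes I+J \otimes \cC$.
This space is an algebra because $\cP J=J\cP=\CC J$. The central idempotent
$|\Gamma|^{-1}J \otimes I$ splits it into $\overline{\cP}$ and $\cC$, and
$\overline{\cP} \oplus \CC^p \cong \cP \oplus \CC^{p-1}$ by
\eqref{eq:Reduced}. Finally, $|O|$ divides $|H|$, and
$(p^m-1)/(p-1)$ is a sum of $m$ odd numbers.
\end{proof}

\section{Statement of the main results} \label{sec:Theorem}

The scheme $\cY(\Gamma,H,m)$ has the adjacency algebra that we want, but it is
not primitive: the colors $O$ are disconnected. The following two theorems
remove this defect.

\begin{theorem}[Primitive schemes from balanced families] \label{thm:Cube}
Let $\cY$ be a scheme of prime power order $q$, with valencies $k_c$, that has
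a balanced family. Then there is a primitive scheme of order $q^3$ with the
same colors, the same involution $c \mapsto c^*$, valencies $(q^2+q+1)k_c$, and
an adjacency algebra isomorphic to that of $\cY$.
\end{theorem}

\begin{theorem}[Existence of balanced families] \label{thm:Balanced}
Let $\Gamma$ and $H$ be as in Theorem~\ref{thm:Main}. Then $\cY(\Gamma,H,m)$
has a balanced family for infinitely many odd $m$.
\end{theorem}

Since $q^2+q+1$ is odd, these two theorems and Lemma~\ref{lm:Wreath} together
imply Theorem~\ref{thm:Main}. The resulting schemes have order
$(|\Gamma|p^m)^3$.

\section{A balanced family yields a primitive scheme} \label{sec:Cube}

In this section we prove Theorem~\ref{thm:Cube}. Write $\cY=(B_c)_{c \in D}$,
and let $\cB$ be its adjacency algebra. We may assume that $\cY$ and the copies
$(B_c^s)_c$ all live on the set $\FF_q$, and that $s$ runs through $\FF_q^*$.
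These identifications are arbitrary: the colors need not be related to the
field structure.

For $s \in \FF_q^*$, let $L_s$ be the $\FF_q^2 \times \FF_q^2$-matrix whose
entry at $((x_1,x_2),(y_1,y_2))$ is $1$ if $y_2-x_2=s(y_1-x_1)$, and $0$
otherwise. Define $\FF_q^3 \times \FF_q^3$-matrices by
\begin{equation} \label{eq:Cube}
A_c:=\underbrace{B_c \otimes J \otimes I+I \otimes B_c \otimes J+
J \otimes I \otimes B_c}_{F_c}
+\underbrace{\sum_{s \in \FF_q^*}(L_s-I \otimes I) \otimes B_c^s}_{G_c}.
\end{equation}
We first check that this is a coloring. We then show that, away from the
constant functions, $A_c$ acts as a direct sum of copies of
$q\overline{B_c}+k_c$.

\begin{lemma} \label{lm:Coloring}
The $A_c$ are nonzero matrices with entries in $\{0,1\}$, and they satisfy
$I+\sum_c A_c=J$ and $A_c^T=A_{c^*}$.
\end{lemma}

\begin{proof}
For $x,y \in \FF_q^3$, let $\Delta:=\{i \mid x_i \neq y_i\}$. Sum each of the
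four terms in \eqref{eq:Cube} over $c$. The result is the indicator matrix of
the pairs $(x,y)$ for which, respectively,
\[ \Delta \in \{\{1\},\{1,2\}\}, \quad \Delta \in \{\{2\},\{2,3\}\}, \quad
\Delta \in \{\{3\},\{1,3\}\}, \quad \Delta=\{1,2,3\}. \]
Every nonempty $\Delta$ occurs exactly once, so $\sum_c A_c=J-I$. The entries
of the $A_c$ are nonnegative integers, hence they are $0$ or $1$. The formula
for $A_c^T$ holds because $I$, $J$ and the $L_s$ are symmetric.
\end{proof}

\begin{proposition} \label{prop:Action}
We have $A_c\one=(q^2+q+1)k_c\one$. Moreover, each $A_c$ preserves the subspace
$\one^\perp$ of $\CC^{\FF_q^3}$, and there is an injective homomorphism of
unital algebras $\varphi:\overline{\cB} \to \End(\one^\perp)$ such that
\[ A_c|_{\one^\perp}=\varphi(q\overline{B_c}+k_c) \qquad
\text{for all } c \in D. \]
\end{proposition}

\begin{proof}
Write $\CC^{\FF_q}=E \oplus W$, where $E$ consists of the constant functions
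and $W$ of the functions with sum zero. Fix a nontrivial additive character
$\psi$ of $\FF_q$, and put $\psi_a(x):=\psi(ax)$. Then $\psi_0$ spans $E$, and
the $\psi_a$ with $a \neq 0$ form a basis of $W$.

The vector $\psi_a \otimes \psi_b$ is an eigenvector of $L_s$. Its eigenvalue is
$\sum_t \psi((a+sb)t)$, which equals $q$ if $a+sb=0$ and $0$ otherwise. Hence
$G_c$ preserves $\psi_a \otimes \psi_b \otimes \CC^{\FF_q}$, and by
\eqref{eq:Balanced} it acts on the last factor as
\[
q\sum_{s:\,a+sb=0}B_c^s-k_c(J-I)=
\begin{cases}
(q-1)k_c(J-I) & \text{if } a=b=0,\\
-k_c(J-I) & \text{if exactly one of } a,b \text{ is } 0,\\
qB_c^{-a/b}-k_c(J-I) & \text{if } a,b \neq 0.
\end{cases}
\]
On $E$, the matrix $J$ acts as $q$, and $B_c$ and all $B_c^s$ act as $k_c$. On
$W$, the matrix $J$ acts as $0$. This gives the following table, in which
$B_{[i]}$ denotes a matrix $B$ acting on the $i$-th tensor factor.
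\[
\begin{array}{lll}
\toprule
\text{subspace} & F_c & G_c\\
\midrule
E \otimes E \otimes E & 3qk_c & (q-1)^2k_c\\[2pt]
W \otimes E \otimes E & q(B_c)_{[1]}+qk_c & -(q-1)k_c\\[2pt]
E \otimes W \otimes E & q(B_c)_{[2]}+qk_c & -(q-1)k_c\\[2pt]
E \otimes E \otimes W & q(B_c)_{[3]}+qk_c \quad & -(q-1)k_c\\[2pt]
W \otimes E \otimes W & q(B_c)_{[1]} & k_c\\[2pt]
W \otimes W \otimes E & q(B_c)_{[2]} & k_c\\[2pt]
E \otimes W \otimes W & q(B_c)_{[3]} & k_c\\[2pt]
\psi_a \otimes \psi_b \otimes W \quad (a,b \neq 0) \quad & 0 &
q(B_c^{-a/b})_{[3]}+k_c\\
\bottomrule
\end{array}
\]
The first row gives the value of $A_c\one$. The subspaces in the other rows
have direct sum $\one^\perp$. On each of them, $A_c=F_c+G_c$ acts as
$q(B'_c)_{[i]}+k_c$, where the $i$-th factor is $W$, where $(B'_c)_c$ is a copy
of $\cY$, and where neither $i$ nor the copy depends on $c$. A copy is
conjugate to $\cY$ by a permutation matrix. So $\overline{B_c} \mapsto
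(B'_c)_{[i]}$ defines a faithful unital representation of $\overline{\cB}$ on
that subspace. Let $\varphi$ be the direct sum of these representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cube}]
Let $\cA$ be the algebra of all matrices that act as a scalar on $\CC\one$ and
as an element of $\varphi(\overline{\cB})$ on $\one^\perp$. By
\eqref{eq:Reduced}, it is isomorphic to $\cB$ and has dimension $|D|+1$. It
contains $I$ and all $A_c$ by Proposition~\ref{prop:Action}. These $|D|+1$
matrices are linearly independent by Lemma~\ref{lm:Coloring}, so they span
$\cA$. Therefore $(A_c)_c$ is a scheme with adjacency algebra $\cA$, and it has
the stated valencies and involution.

Every eigenvalue of $A_c$ on $\one^\perp$ has the form $q\theta+k_c$, where
$\theta$ is an eigenvalue of $B_c$. Since $|\theta| \leq k_c$, we have
\[ |q\theta+k_c| \leq (q+1)k_c<(q^2+q+1)k_c. \]
So the valency of $A_c$ is a simple eigenvalue. The indicator vector of every
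connected component is an eigenvector for it, and hence there is only one
component.
\end{proof}

\begin{example}
As a check on the formulas, take $\omega \in \FF_9 \setminus \FF_3$, and color
the pairs of $\FF_9$ according to which of the sets $\{1\}$, $\{-1\}$,
$\omega+\FF_3$, $-\omega+\FF_3$ contains their difference. By
Example~\ref{ex:Translation} we obtain a commutative scheme on $729$ points with
valencies $91,91,273,273$. On $\FF_9$, the first two colors together form three
disjoint triangles, with eigenvalues $2$ and $-1$ on $W$. So on $\FF_9^3$ they
form a graph of valency $182$ whose other eigenvalues are $20$ and $-7$. This
agrees with a feasible parameter set in \cite[Table~2]{MW09}.
\end{example}

\section{Finite fields with prescribed norms} \label{sec:Norms}

Example~\ref{ex:Translation} works because a group element moves every point by
the same vector. In a nonabelian $p$-group, written in suitable coordinates,
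this vector depends on the point, but only in a triangular manner. In this
section we deal with that dependence one coordinate at a time, at the cost of
one field extension per coordinate.

\subsection{Prescribing norms on a coset}

We use Dirichlet's theorem for polynomials in the following form.

\begin{theorem}[{see \cite[Theorem~4.8]{Ros02}}] \label{thm:Dirichlet}
Let $K$ be a finite field, and let $Q,R \in K[T]$ be coprime, with $\deg Q \geq
1$. For every sufficiently large $n$ there is a monic irreducible $P \in K[T]$
of degree $n$ with $P \equiv R \pmod Q$.
\end{theorem}

Call a finite field $K$ of characteristic $p$ {\em admissible} if $N_K(a)=a$
for all $a \in \FF_p$. Taking $a=-1$ shows that an admissible field has odd
degree over $\FF_p$.

\begin{lemma} \label{lm:Extension}
Let $K$ be admissible, and let $h:K \to K^*$ be any function. Then there are an
admissible extension $L$ of $K$ and an element $f \in L \setminus K$ such that
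\[ N_{L/K}(t)=t \quad\text{and}\quad N_{L/K}(af+t)=a\,h(t/a)
\qquad \text{for all } t \in K,\ a \in \FF_p^*. \]
\end{lemma}

\begin{proof}
Let $R \in K[T]$ interpolate $h$. It has no root in $K$, so it is coprime to
$Q:=T^{|K|}-T$. By Theorem~\ref{thm:Dirichlet} there is a monic irreducible $P
\equiv R \pmod Q$ of some degree $n \geq 2$ with $n \equiv 1 \pmod{|K|-1}$. Let
$-f$ be a root of $P$, and put $L:=K(f)$. For $t \in K$ we have
$N_{L/K}(t)=t^n=t$ and $N_{L/K}(f+t)=P(t)=h(t)$. The second formula follows by
writing $af+t=a(f+t/a)$. Finally, $N_L(a)=N_K(a)=a$ for $a \in \FF_p$.
\end{proof}

Fix $e \geq 1$ and put $U:=\FF_p^e$. For a nonzero $w \in U$, let $\lead(w) \in
\FF_p^*$ be its first nonzero coordinate. In the rest of the paper, linear
means $\FF_p$-linear.

\begin{lemma} \label{lm:Lead}
There are an admissible field $K$ and a linear map $\iota:U \to K$ such that
$N_K(\iota(w))=\lead(w)$ for all nonzero $w \in U$.
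\end{lemma}

\begin{proof}
We use induction on $e$. For $e=1$, take the identity map of $\FF_p$. Suppose
that $\iota':\FF_p^{e-1} \to K$ has the property. Apply
Lemma~\ref{lm:Extension} with $h$ constant equal to $1$, and put
$\iota(a,w'):=af+\iota'(w') \in L$. If $a \neq 0$, then
$N_L(\iota(a,w'))=N_K(a)=a$. If $a=0$ and $w' \neq 0$, then
$N_L(\iota(a,w'))=N_K(\iota'(w'))=\lead(w')$.
\end{proof}

\subsection{Triangular maps}

\begin{definition}
Let $0 \leq j \leq e$. A map $\delta:U \to U \setminus \{0\}$, not necessarily
linear, is {\em $j$-triangular} if
\begin{itemize}
\item for each $i$, the coordinate $\delta(u)_i$ depends only on the
coordinates $u_l$ with $j<l<i$; and
\item $\lead(\delta(u))$ does not depend on $u$.
\end{itemize}
We denote this common value by $\lead(\delta)$.
\end{definition}

The $e$-triangular maps are the constant ones. The maps that arise from
$p$-groups will be $0$-triangular.

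\begin{proposition} \label{prop:Tower}
For each $j \in \{0,\ldots,e\}$ there are an admissible field $K$, a finite set
$S$, and linear maps $\iota_s:U \to K$ and $\pi_s:K \to U$ for $s \in S$, with
the following properties.
\begin{enumerate}
\item For all $s \in S$, $w \in U$ and $i>j$, we have
$\pi_s(\iota_s(w))_i=w_i$.
\item For every $j$-triangular map $\delta$ and every $x \in K$, the map
$s \mapsto \iota_s(\delta(\pi_s(x)))$ is a bijection from $S$ onto
$\{z \in K \mid N_K(z)=\lead(\delta)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use downward induction on $j$. For $j=e$, take $K$ and $\iota$ from
Lemma~\ref{lm:Lead}. Put $S:=\ker N_K \subseteq K^*$, $\iota_s(w):=s\,\iota(w)$
and $\pi_s:=0$. Property (1) is empty. In (2), the map $\delta$ has a constant
value $w$, and $s\,\iota(w)$ runs once through the elements of norm $\lead(w)$.

Now suppose that $K,S,\iota_s,\pi_s$ work for some $j \geq 1$. Apply
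Lemma~\ref{lm:Extension} with $h(t)=t$ for $t \neq 0$ and $h(0)=1$. We obtain
$L$ and $f$ with
\begin{equation} \label{eq:Forget}
N_{L/K}(af+t)=t \qquad \text{for all } a \in \FF_p,\ t \in K^*.
\end{equation}
Since $f \notin K$, there are linear maps $\alpha:L \to \FF_p$ and $\beta:L \to
K$ with $\alpha(af+t)=a$ and $\beta(af+t)=t$ for all $a \in \FF_p$ and $t \in
K$. For $u \in U$ and $a \in \FF_p$, write $u[a]$ for the vector obtained from
$u$ by replacing its $j$-th coordinate with $a$. Let $Z:=\ker N_{L/K} \subseteq
L^*$. We claim that the field $L$, the set $Z \times S$, and the linear maps
\[ \iota_{\nu,s}(w):=\nu\,(w_jf+\iota_s(w)), \qquad
\pi_{\nu,s}(x):=\pi_s(\beta(x/\nu))\,[\alpha(x/\nu)] \]
work for $j-1$. We have $\pi_{\nu,s}(\iota_{\nu,s}(w))=\pi_s(\iota_s(w))[w_j]$,
which proves (1).

For (2), let $\delta$ be $(j-1)$-triangular and let $x \in L$. The coordinate
$\delta(u)_j$ is a constant $a \in \FF_p$. For each $\nu \in Z$, the map
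\[ \delta_\nu(u):=\delta(u[\alpha(x/\nu)]) \]
is $j$-triangular, and $\lead(\delta_\nu)=\lead(\delta)$. By the definitions,
\[ \iota_{\nu,s}(\delta(\pi_{\nu,s}(x)))=\nu\,(af+t_{\nu,s}), \qquad
\text{where } t_{\nu,s}:=\iota_s(\delta_\nu(\pi_s(\beta(x/\nu)))). \]
Put $\Omega:=\{t \in K \mid N_K(t)=\lead(\delta)\} \subseteq K^*$. For fixed
$\nu$, the induction hypothesis, applied to $\delta_\nu$ and the point
$\beta(x/\nu)$, says that $s \mapsto t_{\nu,s}$ is a bijection from $S$ onto
$\Omega$. So $(\nu,s) \mapsto (\nu,t_{\nu,s})$ is a bijection from $Z \times S$
onto $Z \times \Omega$. For fixed $t \in \Omega$, equation \eqref{eq:Forget}
shows that $\nu \mapsto \nu(af+t)$ is a bijection from $Z$ onto the fiber
$N_{L/K}^{-1}(t)$. Hence $(\nu,s) \mapsto \nu(af+t_{\nu,s})$ is a bijection
from $Z \times S$ onto
\[ N_{L/K}^{-1}(\Omega)=\{z \in L \mid N_L(z)=\lead(\delta)\}. \qedhere \]
\end{proof}

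Next we pass from one fiber of the norm to all nonzero vectors.

\begin{corollary} \label{cor:Frames}
For infinitely many odd $m \geq 1$ there are an $\FF_p$-vector space $V$ of
dimension $e+m$, a finite set $\Lambda$, and linear maps $\iota_{a,\lambda}:U
\to V$ and $\pi_{a,\lambda}:V \to U$ for $(a,\lambda) \in \FF_p^* \times
\Lambda$, such that
\begin{enumerate}
\item $\pi_{a,\lambda} \circ \iota_{a,\lambda}$ is the identity of $U$;
\item the subspace $U_\lambda:=\iota_{a,\lambda}(U)$ does not depend on $a$;
and
\item for every $0$-triangular map $\delta$ and every $x \in V$, the map
$(a,\lambda) \mapsto \iota_{a,\lambda}(\delta(\pi_{a,\lambda}(x)))$ is a
bijection from $\FF_p^* \times \Lambda$ onto $V \setminus \{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $K,S,\iota_s,\pi_s$ from Proposition~\ref{prop:Tower} with $j=0$. Let $V$
be a field extension of $K$ of any degree $d>e$ with $d-e$ odd. Since
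$[K:\FF_p]$ is odd, the number $m:=d\,[K:\FF_p]-e$ is odd and positive. Choose
a linear map $\beta:V \to K$ that is the identity on $K$, and a set $R$ of
coset representatives for $K^*$ in $V^*$. Put $\Lambda:=R \times S$, and for
$\lambda=(r,s)$ define
\[ \iota_{a,\lambda}(w):=ar\,\iota_s(w), \qquad
\pi_{a,\lambda}(x):=\pi_s(\beta(x/(ar))). \]
Then (1) follows from Proposition~\ref{prop:Tower}(1), and (2) is clear.

Let $Z:=\ker N_K$. As $K$ is admissible, $K^*$ is the direct product of
$\FF_p^*$ and $Z$, and the elements of norm $\lead(\delta)$ form the coset
$\lead(\delta)Z$. Fix $a$ and $r$, and let $s$ vary. By
Proposition~\ref{prop:Tower}(2), applied to the point $\beta(x/(ar))$, the
element in (3) runs once through $ar\lead(\delta)Z$. As $(a,r)$ varies, this
set runs once through the cosets of $Z$ in $V^*$.
\end{proof}

\section{Balanced families for $p$-groups} \label{sec:Families}

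\subsection{Coordinates on a $p$-group}

Let $|\Gamma|=p^e$. Choose normal subgroups
\[ \Gamma=\Gamma_1 \supset \Gamma_2 \supset \cdots \supset \Gamma_{e+1}=1 \]
of $\Gamma$ such that $\Gamma_i/\Gamma_{i+1}$ has order $p$ and is central in
$\Gamma/\Gamma_{i+1}$, and choose $g_i \in \Gamma_i \setminus \Gamma_{i+1}$.
Every element of $\Gamma$ can be written uniquely as $g_1^{u_1} \cdots
g_e^{u_e}$ with $0 \leq u_i<p$. We use these exponents to identify the set
$\Gamma$ with $U=\FF_p^e$. For $g \in \Gamma$, define $\delta_g:U \to U$ by
\[ \delta_g(u):=ug-u, \]
where the product is taken in $\Gamma$ and the difference in $U$.

\begin{lemma} \label{lm:Triangular}
For $g \neq 1$, the map $\delta_g$ is $0$-triangular.
\end{lemma}

\begin{proof}
The first $i$ coordinates of an element depend only on its class modulo
$\Gamma_{i+1}$, and modulo $\Gamma_{i+1}$ the element $g_i$ is central of order
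$p$. So multiplication by $g_i^t$ fixes the first $i-1$ coordinates and adds
$t$ to the $i$-th.

Let $u':=g_1^{u_1} \cdots g_{i-1}^{u_{i-1}}$. Modulo $\Gamma_{i+1}$ we have $ug
\equiv u'g\,g_i^{u_i}$. Hence $\delta_g(u)_i=(u'g)_i$, and this depends only on
$u_1,\ldots,u_{i-1}$. Next, choose $i$ with $g \in \Gamma_i \setminus
\Gamma_{i+1}$. Then $g \equiv g_i^t$ modulo $\Gamma_{i+1}$ for some $0<t<p$. So
for every $u$, the first $i$ coordinates of $\delta_g(u)$ are $0,\ldots,0,t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Balanced}}

Take $m$, $V$, $\Lambda$ and the maps $\iota_{a,\lambda},\pi_{a,\lambda}$ from
Corollary~\ref{cor:Frames}. Put $M:=\FF_{p^m}$ and $q:=|V|=|\Gamma|p^m$. By
item (3) of that corollary, the set $\FF_p^* \times \Lambda$ has $q-1$
elements. For each $\lambda$ choose a linear surjection $\rho_\lambda:V \to M$
with kernel $U_\lambda$, and for each $a \in \FF_p^*$ choose $\mu_a \in M$ with
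$N_M(\mu_a)=a$. The linear map
\[ \Theta_{a,\lambda}:V \to U \times M=\Gamma \times M, \qquad
x \mapsto (\pi_{a,\lambda}(x),\ \mu_a\rho_\lambda(x)) \]
is injective, because $\pi_{a,\lambda}$ is injective on $U_\lambda$. Hence it
is bijective. Pulling back $\cY(\Gamma,H,m)$ along these maps gives $q-1$
copies on $V$. We show that they form a balanced family. Fix distinct $x,y \in
V$.

First consider the colors $O$. Let $g \in \Gamma \setminus \{1\}$, and write
$\Theta_{a,\lambda}(x)=(\gamma,z)$. Then $\Theta_{a,\lambda}(y)=(\gamma g,z)$
holds if and only if
\[ y-x \in U_\lambda \quad\text{and}\quad
\pi_{a,\lambda}(y-x)=\delta_g(\pi_{a,\lambda}(x)). \]
By Corollary~\ref{cor:Frames}(1), this is equivalent to
\[ y-x=\iota_{a,\lambda}(\delta_g(\pi_{a,\lambda}(x))). \]
By Lemma~\ref{lm:Triangular} and Corollary~\ref{cor:Frames}(3), the last
equation holds for exactly one index $(a,\lambda)$. Different elements $g$ give
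different indices, since the index determines $\Theta_{a,\lambda}(x)$ and
$\Theta_{a,\lambda}(y)$. So $(x,y)$ has color $O$ in exactly $|O|=k_O$ of the
copies.

This accounts for $|\Gamma|-1$ indices. The remaining $q-|\Gamma|$ indices are
those with $\rho_\lambda(y-x) \neq 0$, and this condition does not involve $a$.
For such an index, the color of $(x,y)$ is
\[ N_M(\mu_a\rho_\lambda(y-x))=a\,N_M(\rho_\lambda(y-x)). \]
For fixed $\lambda$, this takes each value in $\FF_p^*$ once as $a$ varies. So
$(x,y)$ has a given color $b \in \FF_p^*$ in exactly $(q-|\Gamma|)/(p-1)=k_b$
of the copies.

Thus \eqref{eq:Balanced} holds for all colors. This proves
Theorem~\ref{thm:Balanced}, and with it Theorem~\ref{thm:Main}. \hfill
$\square$

\end{document}
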